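# Biró's reciprocity formula for triple product integrals via polynomial test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Biró's identity between a spectral average of triple product integrals of weights $0$ and $1/2$ and an integral of a Rankin–Selberg $L$-function. For polynomial test functions the identity comes from Parseval's formula, and a positivity argument extends it to all admissible test functions.

## 1. Introduction

**1.1. Triple product integrals containing the theta function.** Let $u$ and $U$ be Maass cusp forms of weight $0$ for $SL(2,\mathbf Z)$. The integral of $|U|^2u$ over the modular surface is the basic quantity in quantum unique ergodicity. It is closely tied to integrals in which a cusp form of weight $0$ is multiplied by the Jacobi theta function and paired with a Maass form of weight $1/2$; see [B1, Section 1].

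In [B1] Biró found an exact formula for weighted spectral averages of products of two such integrals. We reprove it, with the same kernel, the same test functions and the same convergence assertions.

**1.2. Notations.** Let $D_1$ and $D_4$ be fundamental domains for $SL(2,\mathbf Z)$ and $\Gamma_0(4)$ in the upper half plane. Put $d\mu_z=y^{-2}dx\,dy$ and $(f,g)_q=\int_{D_q}f\bar g\,d\mu_z$ for $q=1,4$. Let $e(x)=e^{2\pi ix}$, $(\kappa(u))(z)=u(4z)$ and
$$B_0(z)=y^{1/4}\sum_{m\in\mathbf Z}e(m^2z),\qquad \Delta_l=y^2(\partial_x^2+\partial_y^2)-ily\,\partial_x .$$
Functions of weight $\frac12+2n$ are taken on $\Gamma_0(4)$, with the multiplier system of $B_0$. A sign $\pm$ inside a gamma function means the product over all choices of signs.

Let $u_{j,1/2}$ ($j\ge0$) be an orthonormal basis of Maass forms for the discrete spectrum in weight $1/2$, with $u_{0,1/2}$ proportional to $B_0$. Write the eigenvalues as $-\frac14-T_j^2$. All but finitely many $T_j$ are real, and the others lie in $i[-\frac14,\frac14]$. With the standard Eisenstein series of weight $1/2$ at the cusps $\mathfrak a=0,\infty$, put
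$$\zeta_{\mathfrak a}(f,r)=\int_{D_4}f(z)\overline{E_{\mathfrak a}(z,\tfrac12+ir,\tfrac12)}\,d\mu_z .$$

Fix $L^2$-normalized Maass cusp forms $u_1,u_2$ of weight $0$ for $SL(2,\mathbf Z)$. We assume that they have the same parity and are either equal or orthogonal, and we write $\delta_{u_1,u_2}=(u_1,u_2)_1$. Let their eigenvalues be $-\frac14-t_j^2$ with $t_j>0$, and let
$$u_j(z)=\sum_{m\ne0}\rho_{u_j}(m)W_{0,it_j}(4\pi|m|y)e(mx),\qquad L(S)=\sum_{m>0}\rho_{u_1}(m)\overline{\rho_{u_2}(m)}\,m^{1-S}.$$

**CONVENTION.** Throughout, $a=it_1$ and $b=it_2$. Implied constants may depend on $u_1,u_2$ and on the widths of the strips that occur.

Let $\phi_\lambda(x;A,B,C,D)$ be Groenevelt's Wilson function (see Section 3.1), and define
$$c_b(S)=\frac{\cos\pi a+\cos\pi(S+b)}{\sin2\pi b},$$
$$N_b(S,t)=c_b(S)\,\Gamma(S+b\pm a)\,\Gamma(\tfrac14+b\pm it)\,\phi_{i(\frac12-S)}\big(t;\tfrac34+b,\tfrac14+a,\tfrac14-a,\tfrac34-b\big).$$
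The functions $N_b$ and $N_{-b}$ are called $N^+$ and $N^-$ in [B1]. Put
$$w(t)=\frac{\Gamma(\frac14\pm it)\Gamma(\frac14\pm a\pm it)}{\Gamma(\pm2it)},\qquad H_\chi(S)=\int_{-\infty}^\infty\chi(t)w(t)\big(N_b(S,t)+N_{-b}(S,t)\big)dt,$$
and abbreviate $H^*_\chi(S)=\Gamma(S)\Gamma(1-S)H_\chi(S)$.

**1.3. The main result.** Condition $C_\beta$ on a function $\chi$ means that $\chi$ is even and holomorphic for $|\mathrm{Im}\,t|<\beta$, and that $\chi(t)\ll_K e^{\pi|t|}(1+|t|)^{-K}$ there for every $K>0$. Write $f_j=B_0\kappa(\overline{u_j})$. The two sides of the formula are
$$\mathcal M(\chi)=\sum_{j\ge1}\chi(T_j)(f_2,u_{j,1/2})_4\overline{(f_1,u_{j,1/2})_4}+\frac1{4\pi}\sum_{\mathfrak a=0,\infty}\int_{-\infty}^\infty\chi(r)\zeta_{\mathfrak a}(f_2,r)\overline{\zeta_{\mathfrak a}(f_1,r)}\,dr,\tag{1.1}$$
$$\mathcal R(\chi)=\frac{3\,\delta_{u_1,u_2}}{2\pi^{3/2}\Gamma(\frac12\pm a)}\int_{-\infty}^\infty\chi(t)w(t)dt-\frac6{\Gamma(\frac12\pm b)}\frac1{2\pi i}\int_{(1/2)}\frac{\zeta(2S)L(S)}{(2\pi)^{2S}}H^*_\chi(S)\,dS.\tag{1.2}$$

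**THEOREM 1.1.** *Let $\beta>1$ and let $\chi$ satisfy condition $C_\beta$. Then the sum and the integrals in (1.1) and (1.2) converge absolutely, and $\mathcal M(\chi)=\mathcal R(\chi)$.*

This is Theorem 1.1 of [B1], which is stated there for an unspecified absolute constant $\beta$.

**1.4. Discussion of the proof and of earlier work.**

**REMARK 1.1.** The only earlier proof known to us is that of [B1]. It realizes $\chi$ by an automorphic kernel and expands $u_1$ on hyperbolic circles by a theorem of Fay. This gives an infinite series involving all the Maass raisings of $B_0$ and the continuous dual Hahn polynomials. The series is summed by analytic continuation in an auxiliary parameter, and the result is identified through three-term relations for ${}_7F_6$ series. The convergence of (1.1) is imported from [B2].

None of these steps is needed here. The identification of the kernel reduces to comparing two Barnes integrals, and the convergence of (1.1) is deduced from the formula itself. We quote no result of [B1] or [B2]. We do keep several devices from Sections 5 and 6 of [B1]: the Rankin–Selberg unfolding, the Barnes integrals for the Wilson and Whittaker functions, a contour shift to the left for estimating $H_\chi$, and Gaussian regularization.

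**REMARK 1.2.** Nelson [N] decomposed $|B_0|^2$ by Poisson summation, and proposed combining this with Parseval's formula. That is the case $\chi=1$ of our argument, and Lemma 4.1 is a form of his computation.

Spectral identities with polynomial weights, obtained by applying differential operators inside an integral of four automorphic forms, are familiar from the conformal bootstrap; see [B-H] and [K-M-P]. Bounding triple products by positivity in a spectral identity is an idea of Bernstein and Reznikov [B-R]. Section 5.2 adapts the classical proof that a measure with an exponential moment is determined by its moments.

Related reciprocity formulas for $GL(3)\times GL(2)$ $L$-functions are due to Kwan [Kw] and to Humphries and Khan [H-K]. Their connection with the case where $u_1=u_2$ is a Hecke eigenform is discussed in [B1, Remark 1.2].

**1.5. Outline of the proof.** The lowering operator annihilates $B_0$. So if we lower $f_1$ and $f_2$ each $n$ times, all derivatives fall on the cusp forms, and the inner product of the results is an integral against $|B_0|^2$. This integral unfolds to $L(S)$. By Parseval's formula the same inner product equals $\mathcal M(\chi_n)$, where
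$$\chi_n(t)=\prod_{k=0}^{n-1}\big(t^2+(k+\tfrac14)^2\big)=\frac{\Gamma(\frac14+n\pm it)}{\Gamma(\frac14\pm it)}.\tag{1.3}$$
Multiplying $w$ by $\chi_n$ only shifts one of its parameters, so $H_{\chi_n}$ is easy to compute. This proves the theorem for even polynomials. The general case follows because $\mathcal R$ is continuous in $\chi$, and $\mathcal M$ is given by a positive measure when $u_1=u_2$.

**1.6. Structure of the paper.** Sections 2 and 3 state the standard facts that we use. Section 4 evaluates $\mathcal M(\chi_n)$, and Section 5 proves the theorem. Two lemmas on $H_\chi$ needed there are proved in Section 6, which does not depend on Sections 4 and 5.

## 2. Automorphic preliminaries

**2.1. Maass operators.** The operators
$$K_k=iy\partial_x+y\partial_y+k,\qquad L_k=-iy\partial_x+y\partial_y-k$$
take weight $2k$ to weights $2k+2$ and $2k-2$, and they intertwine the Laplace operators. The formal adjoint of $K_k$ is $-L_{k+1}$, and
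$$-K_{k-1}L_k=-\Delta_{2k}-\tfrac14+(k-\tfrac12)^2,\qquad -L_{k+1}K_k=-\Delta_{2k}-\tfrac14+(k+\tfrac12)^2;\tag{2.1}$$
see [R]. In each integration by parts below, one factor decays exponentially at the cusps together with its derivatives, and the other grows at most polynomially. Hence there are no boundary terms.

Both operators commute with $\kappa$. The definitions and the holomorphy of $y^{-1/4}B_0$ give
$$L_{-k}\bar g=\overline{K_kg},\qquad L_{\frac14-k}(B_0g)=B_0L_{-k}g.\tag{2.2}$$

Put $U_{j,n}=K_{n-1}\cdots K_0u_j$ and $p_n(x)=\prod_{k=0}^{n-1}\big((k+\frac12)^2-x^2\big)$. By (2.1),
$$(U_{1,n},U_{2,n})_1=p_n(a)\,\delta_{u_1,u_2}.\tag{2.3}$$
The recurrences for Whittaker functions [G-R, 9.234] give
$$U_{j,n}(z)=(-1)^n\sum_{m>0}\rho_{u_j}(m)W_{n,it_j}(4\pi my)e(mx)+p_n(it_j)\sum_{m<0}\rho_{u_j}(m)W_{-n,it_j}(4\pi|m|y)e(mx).\tag{2.4}$$

**2.2. Parseval's formula.** For smooth $f,g$ of weight $1/2$ that decay rapidly at the cusps together with their derivatives, we have (see [P, (27)])
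$$(f,g)_4=\sum_{j\ge0}(f,u_{j,1/2})_4\overline{(g,u_{j,1/2})_4}+\frac1{4\pi}\sum_{\mathfrak a=0,\infty}\int_{-\infty}^\infty\zeta_{\mathfrak a}(f,r)\overline{\zeta_{\mathfrak a}(g,r)}\,dr,\tag{2.5}$$
with absolute convergence.

**2.3. Rankin–Selberg integrals.** Let $g$ be continuous, $SL(2,\mathbf Z)$-invariant and exponentially decaying at the cusp. For $\mathrm{Re}\,S>1$ put
$$Z_g(S)=\pi^{-S}\Gamma(S)\zeta(2S)\int_0^\infty\!\!\int_0^1g(x+iy)\,y^{S-2}dx\,dy .$$
The double integral equals $\int_{D_1}g(z)E(z,S)d\mu_z$, where the weight $0$ Eisenstein series $E(z,S)$ has residue $3/\pi$ at $S=1$. So $Z_g$ continues meromorphically, and
$$\operatorname{res}_{S=1}Z_g(S)=\frac12\int_{D_1}g\,d\mu_z.\tag{2.6}$$

The series $L(S)$ converges absolutely for $\mathrm{Re}\,S>1$. The function $\zeta(2S)L(S)$ is holomorphic for $\mathrm{Re}\,S\ge\frac12$, apart from at most a simple pole at $S=1$. Its functional equation of degree four gives the convexity bound
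$$\zeta(2S)L(S)\ll_\epsilon|S|^{1+\epsilon}\qquad(\tfrac12\le\mathrm{Re}\,S\le2,\ |\mathrm{Im}\,S|\ge1).\tag{2.7}$$
See [I, Chapter 8] and [I-K, Chapter 5].

## 3. Preliminaries on special functions

A Barnes integral with no specified path runs from $-i\infty$ to $i\infty$. The path separates the increasing sequences of poles of the numerator from the decreasing ones.

**3.1. Wilson functions.** The function $\phi_\lambda(x;A,B,C,D)$ is defined in [G, (3.2)]. It is symmetric in $A,B,C,1-D$ by [G, Remark 4.5 (iii)]. With $\tilde A=\frac12(A+B+C+D-1)$ and $\tilde D=A+D-\tilde A$, it is given by
$$\begin{aligned}&\Gamma(A\pm ix)\Gamma(1-D\pm ix)\Gamma(\tilde A\pm i\lambda)\Gamma(1-\tilde D\pm i\lambda)\,\phi_\lambda(x;A,B,C,D)\\&\qquad=\frac1{2\pi i}\int\frac{\Gamma(A+R\pm ix)\Gamma(\tilde A+R\pm i\lambda)\Gamma(-R)\Gamma(1-A-D-R)}{\Gamma(A+B+R)\Gamma(A+C+R)}\,dR.\end{aligned}\tag{3.1}$$
Indeed, the residues to the right of the path form the two ${}_4F_3$ series of [G, (3.3)]. The case $A+D\in\mathbf Z$ follows by continuity.

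**3.2. Two classical integrals.** If $A,B,C$ have positive real parts, the de Branges–Wilson integral reads
$$\int_{-\infty}^\infty\frac{\Gamma(A\pm it)\Gamma(B\pm it)\Gamma(C\pm it)}{\Gamma(\pm2it)}dt=4\pi\,\Gamma(A+B)\Gamma(A+C)\Gamma(B+C).\tag{3.2}$$
This is [A-A-R, (6.10.7)] with $m=n=0$, continued analytically in the parameters.

Next, suppose that $\mathrm{Re}(a_2+b_3)>0$ and that the poles can be separated. Then
$$\begin{aligned}&\frac1{2\pi i}\int\frac{\Gamma(a_1-r)\Gamma(a_2-r)\Gamma(b_1+r)\Gamma(b_2+r)\Gamma(b_3+r)}{\Gamma(b_4+r)}dr\\&\qquad=\frac{\Gamma(a_1+b_3)\prod_{j,k=1}^2\Gamma(a_j+b_k)}{\Gamma(a_1+a_2+b_1+b_2)\Gamma(a_1+b_4)}\;{}_3F_2\!\left(\begin{matrix}a_1+b_1,\ a_1+b_2,\ b_4-b_3\\ a_1+a_2+b_1+b_2,\ a_1+b_4\end{matrix};1\right).\end{aligned}\tag{3.3}$$
This is the formula behind Barnes' second lemma [S, (4.2.2.1)]. It passes from straight to indented paths by analytic continuation in the parameters.

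**3.3. Whittaker functions.** Let $k$ be an integer. By [G-R, 9.223 and 7.621.11],
$$W_{k,b}(y)=\frac{e^{-y/2}}{2\pi i}\int\frac{\Gamma(\frac12-k+r)\Gamma(-r\pm b)}{\Gamma(\frac12-k\pm b)}\,y^{\frac12+r}dr,$$
$$\int_0^\infty e^{-y/2}W_{k,a}(y)\,y^{s-\frac32}dy=\frac{\Gamma(s\pm a)}{\Gamma(\frac12-k+s)}\qquad(\mathrm{Re}\,s>0).$$
These Whittaker functions are $O(y^{1/2})$ at $0$ and decay exponentially at $\infty$. Therefore
$$V_k(S)=\int_0^\infty W_{k,a}(y)W_{k,b}(y)\,y^{S-2}dy$$
is holomorphic for $\mathrm{Re}\,S>0$ and bounded for $\frac12\le\mathrm{Re}\,S\le2$. Inserting the first formula and applying the second, we get
$$V_k(S)=\frac1{\Gamma(\frac12-k\pm b)}\frac1{2\pi i}\int\frac{\Gamma(\frac12-k+r)\Gamma(-r\pm b)\Gamma(S+r\pm a)}{\Gamma(\frac12-k+S+r)}dr,\tag{3.4}$$
with a path lying in $\mathrm{Re}(S+r)>0$. The same holds with $a$ and $b$ interchanged. Both sides of the theorem will lead to the combination
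$$X_n(S)=V_n(S)+p_n(a)p_n(b)V_{-n}(S).$$

**3.4. A space of test functions.** Given $\beta>1$, fix $\eta$ with $1<\eta<\min(\beta,\frac54)$. Let $\mathcal B$ be the Banach space of even holomorphic functions on the strip $|\mathrm{Im}\,t|<\eta$ with finite norm
$$\|\chi\|=\sup_{|\mathrm{Im}\,t|<\eta}|\chi(t)|\,e^{-\pi|t|}(1+|t|)^{10}.$$
It contains the even polynomials and all functions satisfying $C_\beta$.

## 4. Two lemmas preparing the proof of Theorem 1.1

**4.1. Integration against $|B_0|^2$.**

**LEMMA 4.1.** *For $g$ as in Section 2.3,*
$$\int_{D_4}|B_0(z)|^2g(4z)\,d\mu_z=3\int_{D_1}g\,d\mu_z+\frac6{2\pi i}\int_{(2)}Z_g(S)\,dS .$$

*Proof.* The left side is the integral of $|B_0(z/4)|^2g(z)$ over a fundamental domain of $\Gamma^0(4)$. This is the subgroup of index $6$ in $SL(2,\mathbf Z)$ whose upper right entries are divisible by $4$.

Write $|B_0(z/4)|^2$ as a sum over $m,m'$, and put $c=m-m'$, $l=(m+m')/2$. Poisson summation in $l$ gives
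$$|B_0(z/4)|^2=\frac{\sqrt y}2\sum_{c\in\mathbf Z}e^{-\pi c^2y/4}\sum_{l\in\frac c2+\mathbf Z}e(clx/2)e^{-\pi l^2y}=\frac12\sum_{c,d\in\mathbf Z}(-1)^{cd}e^{-\pi|cz+2d|^2/(4y)}.$$
Thus
$$|B_0(z/4)|^2=\sum_{v\in\mathbf Z^2}\omega(v)\,e^{-\pi|v_1z+v_2|^2/(4y)},$$
where $\omega(v)=\frac12(-1)^{v_1v_2/2}$ for even $v_2$ and $\omega(v)=0$ for odd $v_2$.

The function $\omega$ depends only on $v$ modulo $4$, and replacing $z$ by $\gamma z$ replaces $\omega(v)$ by $\omega(v\gamma^{-1})$. So summing over the six cosets replaces $\omega(v)$ by six times its mean over the $SL(2,\mathbf Z/4\mathbf Z)$-orbit of $v$.

On $2\mathbf Z^2$ we have $\omega=\frac12$. The remaining twelve classes modulo $4$ form one orbit. On it the mean is zero, because the only nonzero values are $\frac12$ at $(\pm1,0)$ and $-\frac12$ at $(\pm1,2)$. Hence the sum over the cosets equals
$$3\sum_{c,d\in\mathbf Z}e^{-\pi|cz+d|^2/y}=3+6\sum_{\gamma\in\Gamma_\infty\backslash SL(2,\mathbf Z)}\ \sum_{m\ge1}e^{-\pi m^2/\mathrm{Im}\,\gamma z},$$
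where $\Gamma_\infty$ is the stabilizer of $\infty$. To finish, integrate this against $g$ over $D_1$, unfold, and insert
$$\sum_{m\ge1}e^{-\pi m^2/y}=\frac1{2\pi i}\int_{(2)}\pi^{-S}\Gamma(S)\zeta(2S)\,y^SdS .$$
All these sums and integrals converge absolutely. ∎

**4.2. The spectral side for the polynomials $\chi_n$.**

**LEMMA 4.2.** *For every integer $n\ge0$,*
$$\mathcal M(\chi_n)=6p_n(a)\delta_{u_1,u_2}+\frac{24\pi}{2\pi i}\int_{(1/2)}\frac{\zeta(2S)L(S)}{(2\pi)^{2S}}\,\Gamma(S)X_n(S)\,dS .$$

*Proof.* Consider the operator
$$P_n=\prod_{k=0}^{n-1}\big(-\Delta_{1/2}-\tfrac14+(k+\tfrac14)^2\big).$$
It multiplies an eigenfunction of eigenvalue $-\frac14-t^2$ by $\chi_n(t)$. Lemma 4.1 with $g=\overline{u_1}$ shows that $(f_1,B_0)_4=0$. So the term $j=0$ in (2.5) drops out, and $\mathcal M(\chi_n)=(P_nf_2,f_1)_4$.

Let $\Lambda=L_{\frac14-(n-1)}\cdots L_{\frac14}$. By (2.1) we have $\Lambda^*\Lambda=P_n$, and by (2.2) we have $\Lambda f_j=B_0\kappa(\overline{U_{j,n}})$. Therefore
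$$\mathcal M(\chi_n)=(\Lambda f_2,\Lambda f_1)_4=\int_{D_4}|B_0(z)|^2g(4z)\,d\mu_z,\qquad g=U_{1,n}\overline{U_{2,n}} .$$
The function $g$ is $SL(2,\mathbf Z)$-invariant. Since $u_1$ and $u_2$ have the same parity, (2.4) gives
$$Z_g(S)=\pi^{-S}\Gamma(S)\zeta(2S)(4\pi)^{1-S}L(S)X_n(S).$$

Apply Lemma 4.1 and move the line to $\mathrm{Re}\,S=\frac12$. This is allowed by (2.7) and the decay of $\Gamma(S)$. By (2.6), the pole at $S=1$ contributes a second copy of $3\int_{D_1}g\,d\mu_z$, and (2.3) evaluates this integral. ∎

## 5. Proof of the theorem

Lemmas 6.2 and 6.3 below show that on the line $\mathrm{Re}\,S=\frac12$ we have
$$H^*_{\chi_n}(S)=-4\pi\,\Gamma(\tfrac12\pm b)\,\Gamma(S)X_n(S),\tag{5.1}$$
$$H^*_\chi(S)\ll\|\chi\|\,|S|^{-9/4}\qquad(\chi\in\mathcal B).\tag{5.2}$$
Stirling's formula gives $w(t)\ll e^{-\pi|t|}$ for real $t$. Together with (2.7) and (5.2), this shows that the integrals in (1.2) converge absolutely and that
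$$\mathcal R(\chi)\ll\|\chi\|\qquad(\chi\in\mathcal B).\tag{5.3}$$

**5.1. A special case: polynomials.** By (1.3) and (3.2),
$$\int_{-\infty}^\infty\chi_n(t)w(t)dt=4\pi^{3/2}\,\Gamma(\tfrac12+n\pm a)=4\pi^{3/2}p_n(a)\Gamma(\tfrac12\pm a).$$
Inserting this and (5.1) into (1.2) gives exactly the right side of Lemma 4.2. The $\chi_n$ span the even polynomials, so $\mathcal M(\chi)=\mathcal R(\chi)$ for every even polynomial $\chi$.

**5.2. The general case.** Whatever we prove for the pair $(u_1,u_2)$ also applies to the pairs $(u_1,u_1)$ and $(u_2,u_2)$. For these two pairs, (1.1) is the integral of $\chi$ against finite positive measures $\sigma_1$ and $\sigma_2$.

Put $\sigma=\sigma_1+\sigma_2$. This measure lives on the real line and on finitely many points of $i[-\frac14,\frac14]$. Those points do not affect the convergence arguments below. If $\chi\in L^1(\sigma)$, then the inequality $|xy|\le|x|^2+|y|^2$ shows that (1.1) converges absolutely, and
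$$|\mathcal M(\chi)|\le\int|\chi|\,d\sigma.\tag{5.4}$$

*Step 1: an exponential moment.* The Taylor polynomials of $\cosh t$ are bounded in $\mathcal B$. By Section 5.1 and (5.3), their integrals against $\sigma_1$ and $\sigma_2$ are bounded. Monotone convergence gives $\int e^{|t|}d\sigma<\infty$. Hence $\mathcal E=\mathcal M-\mathcal R$ is a bounded linear functional on the Banach space $\mathcal B_1\subset\mathcal B$ defined by the norm
$$\|\chi\|_1=\sup_{|\mathrm{Im}\,t|<\eta}|\chi(t)|e^{-|t|}.$$

*Step 2: cosines.* The map $\xi\mapsto\cos(\xi t)$ is holomorphic from the strip $|\mathrm{Im}\,\xi|<1$ to $\mathcal B_1$. Indeed, if $\delta=1-|\mathrm{Im}\,\xi_0|$, then $|t|^m/m!\le\delta^{-m}e^{\delta|t|}$, so its Taylor series at $\xi_0$ converges in norm for $|\xi-\xi_0|<\delta$.

The Taylor coefficients at $\xi_0=0$ are even polynomials in $t$, on which $\mathcal E$ vanishes. Therefore $\mathcal E(\cos\xi t)=0$ throughout the strip, and in particular for all real $\xi$.

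*Step 3: functions with Gaussian decay.* Let $\psi$ be even, holomorphic and $O(e^{\pi|t|})$ for $|\mathrm{Im}\,t|<\beta'$, where $\beta'>\eta$. Put $\psi_\epsilon(t)=\psi(t)e^{-\epsilon t^2}$ for $0<\epsilon\le1$, and fix $\eta'\in(\eta,\beta')$. Fourier inversion and a contour shift give
$$\psi_\epsilon(t)=\int_{-\infty}^\infty q(\xi)\cos(\xi t)\,d\xi\quad(|\mathrm{Im}\,t|<\eta),\qquad q(\xi)\ll_{\psi,\epsilon}e^{-\eta'|\xi|}.$$
Since $\|\cos\xi t\|_1\le e^{\eta|\xi|}$, the integral converges in $\mathcal B_1$. By Step 2,
$$\mathcal M(\psi_\epsilon)=\mathcal R(\psi_\epsilon).\tag{5.5}$$

*Step 4: removing the Gaussian.* First take $\psi(t)=(t^2+4)^{-5}\cosh\pi t$. It is positive on the real line, and $\|\psi_\epsilon\|\ll1$ uniformly in $\epsilon$. Apply (5.5) and (5.3) to the two diagonal pairs. Fatou's lemma gives
$$\int e^{\pi|t|}(1+|t|)^{-10}\,d\sigma<\infty .$$
By (5.4), it follows that (1.1) converges absolutely for every $\chi\in\mathcal B$, and that $\mathcal M$ is bounded on $\mathcal B$.

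Finally, let $\chi$ satisfy $C_\beta$. The case $K=11$ of that condition shows that $\chi(t)e^{-\epsilon t^2}\to\chi(t)$ in $\mathcal B$ as $\epsilon\to0$. Taking $\psi=\chi$ in (5.5) and passing to the limit gives $\mathcal M(\chi)=\mathcal R(\chi)$. ∎

## 6. On the integral transform

In this section $S=\frac12+i\tau$ with $\tau$ real.

**6.1. A Barnes integral for $H_\chi$.** We begin with the simpler transform
$$G_h(\rho)=\int_{-\infty}^\infty h(t)\frac{\Gamma(\rho\pm it)}{\Gamma(\pm2it)}dt=\frac2\pi\int_{-\infty}^\infty h(t)\,\Gamma(\rho\pm it)\,t\sinh(2\pi t)\,dt$$
of a continuous function $h$ satisfying
$$h(t)\ll e^{-\pi|t|}(1+|t|)^{-11}.\tag{6.1}$$
The constants in the next lemma depend on $h$ only through the constant in (6.1).

**LEMMA 6.1.** *(i) If (6.1) holds on the real line, then $G_h$ is holomorphic for $0<\mathrm{Re}\,\rho<2$. For $\frac18\le\mathrm{Re}\,\rho\le\frac98$, the integral of the absolute value of the integrand is $\ll(1+|\rho|)^{-7}$.*

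*(ii) Suppose that $h$ is even and holomorphic for $|\mathrm{Im}\,t|<\eta$ and satisfies (6.1) there. Then $G_h$ continues holomorphically to $-1<\mathrm{Re}\,\rho<2$, and $G_h(\rho)\ll(1+|\rho|)^{-7}$ for $-\frac78\le\mathrm{Re}\,\rho\le\frac18$.*

*Proof.* (i) By Stirling's formula the integral converges locally uniformly for $0<\mathrm{Re}\,\rho<2$. In the smaller range, with $v=\mathrm{Im}\,\rho$, the integrand is
$$\ll(1+|t|)^{-10}(1+|t|+|v|)^{5/4}e^{-\pi\max(|v|-|t|,\,0)} .$$
Splitting the integral at $|t|=|v|/2$ gives the bound.

(ii) We use Wilson's divided difference operator
$$\mathcal Dh(t)=\frac{h(t-\frac i2)-h(t+\frac i2)}{2it}.$$
If $h$ is even and holomorphic and satisfies (6.1) in a strip, then $\mathcal Dh$ has the same properties in a strip whose half-width is smaller by $\frac12$.

Let $0<\mathrm{Re}\,\rho<\frac32$ and $g(t)=\Gamma(\rho+\frac12\pm it)$. The functional equation of $\Gamma$ gives $\mathcal Dg(t)=\Gamma(\rho\pm it)$, so
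$$G_h(\rho)=\frac1{\pi i}\int_{-\infty}^\infty h(t)\big(g(t-\tfrac i2)-g(t+\tfrac i2)\big)\sinh(2\pi t)\,dt .$$
Move the first term to $\mathrm{Im}\,t=\frac12$ and the second to $\mathrm{Im}\,t=-\frac12$. No pole is crossed and $\sinh2\pi t$ changes sign. We obtain $G_h(\rho)=G_{\mathcal Dh}(\rho+\frac12)$.

Applying this twice gives $G_h(\rho)=G_{\mathcal D^2h}(\rho+1)$ for $0<\mathrm{Re}\,\rho<1$. Now use (i) for $\mathcal D^2h$. ∎

Interchange the first two parameters of the Wilson function in $N_b$, and use (3.1) with
$$(A,B,C,D)=(\tfrac14+a,\ \tfrac34+b,\ \tfrac14-a,\ \tfrac34-b),\qquad R=r-a.$$
Here $\tilde A=\frac12$, $1-\tilde D=\frac12-a+b$ and $i\lambda=S-\frac12$. For real $t$ this gives
$$\Gamma(S)\Gamma(1-S)\Gamma(\tfrac14+a\pm it)N_b(S,t)=\frac1{2\pi i}\int_{(-1/8)}\Psi_b(S,r)\,\Gamma(\tfrac14+r\pm it)\,dr,\tag{6.2}$$
where
$$\Psi_b(S,r)=c_b(S)\frac{\Gamma(S+a+b)}{\Gamma(1-S-a+b)}\cdot\frac{\Gamma(S-a+r)\Gamma(1-S-a+r)\Gamma(a-r)\Gamma(b-r)}{\Gamma(1+b+r)\Gamma(\frac12-a+r)} .$$
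The same holds with $-b$ in place of $b$.

Write $v=\mathrm{Im}\,r$. Since $c_{\pm b}(S)\ll e^{\pi|\tau|}$, Stirling's formula gives
$$\Psi_{\pm b}(S,r)\ll\big((1+|\tau+v|)(1+|\tau-v|)\big)^{\mathrm{Re}\,r}(1+|v|)^3\tag{6.3}$$
on the line $\mathrm{Re}\,r=-\frac18$. If $|\tau|\ge2t_1+2$, then $\Psi_{\pm b}$ has no pole in the rectangle
$$-\tfrac98\le\mathrm{Re}\,r\le-\tfrac18,\qquad|v|\le|\tau|/2,\tag{6.4}$$
and (6.3) holds there too.

For $\chi\in\mathcal B$ put
$$h(t)=\chi(t)\,\Gamma(\tfrac14\pm it)\,\Gamma(\tfrac14-a\pm it).\tag{6.5}$$
This satisfies (6.1) on the real line, with a constant $O(\|\chi\|)$. Insert (6.2) into the definition of $H_\chi$. The resulting double integral converges absolutely by (6.3) and Lemma 6.1 (i), so
$$H^*_\chi(S)=\frac1{2\pi i}\int_{(-1/8)}\big(\Psi_b(S,r)+\Psi_{-b}(S,r)\big)\,G_h(\tfrac14+r)\,dr\ll\|\chi\|.\tag{6.6}$$

**6.2. The transform of $\chi_n$.**

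**LEMMA 6.2.** *Formula (5.1) holds for every integer $n\ge0$.*

*Proof.* For $\chi=\chi_n$, formulas (1.3) and (3.2) give
$$G_h(\tfrac14+r)=4\pi\,\Gamma(\tfrac12+n-a)\Gamma(\tfrac12+n+r)\Gamma(\tfrac12-a+r).$$
So the contribution of $\Psi_b$ to (6.6) is
$$4\pi c_b(S)\,\frac{\Gamma(\frac12+n-a)\Gamma(S+a+b)}{\Gamma(1-S-a+b)}\,I_b,\tag{6.7}$$
where $I_b$ is the integral (3.3) with parameters
$$(a_1,a_2;\,b_1,b_2,b_3;\,b_4)=(b,\ a;\ \ S-a,\ \tfrac12+n,\ 1-S-a;\ \ 1+b).$$
Let $J_b$ be the integral (3.3) with parameters
$$(a_1,a_2;\,b_1,b_2,b_3;\,b_4)=(b,\ \tfrac12+n-S;\ \ S-a,\ S+a,\ \tfrac12-n;\ \ 1+b).$$
In both cases $a_2+b_3=1-S$ has positive real part. In both cases the ${}_3F_2$ has upper parameters $S+b-a$, $S+b+a$, $\frac12+n+b$ and lower parameters $\frac12+n+S+b$, $1+2b$. Let $F$ be this series divided by the gamma functions of its two lower parameters. Then
$$I_b=\Gamma(1-S-a+b)\Gamma(S-a+b)\Gamma(\tfrac12+n+b)\Gamma(S)\Gamma(\tfrac12+n+a)\,F,$$
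$$J_b=\Gamma(\tfrac12-n+b)\Gamma(S+b\pm a)\Gamma(\tfrac12+n\pm a)\,F.$$
Since $\Gamma(\frac12+n+b)/\Gamma(\frac12-n+b)=(-1)^np_n(b)$, expression (6.7) equals
$$4\pi(-1)^np_n(b)\,\Gamma(S)\,c_b(S)J_b.\tag{6.8}$$
The same holds for $-b$, and $p_n(-b)=p_n(b)$.

We now show that $J_b$, $J_{-b}$, $V_n$ and $V_{-n}$ are multiples of values of one linear functional,
$$\mathcal J[\varphi]=\frac1{2\pi i}\int\Gamma(S+r\pm a)\Gamma(-r\pm b)\Gamma(\tfrac12-n+r)\Gamma(\tfrac12+n-S-r)\,\varphi(r)\,dr .$$
Here $\varphi$ is a linear combination of $\cos\pi r$ and $\sin\pi r$, so the integrand decays exponentially. The path is the line $\mathrm{Re}\,r=-\frac14$, with a thin indentation along the real axis that leaves $\frac12,\dots,n-\frac12$ on its left. It separates the poles because $t_2\ne0$.

The reflection formula for $\Gamma$ gives
$$\begin{aligned}\mathcal J[\sin\pi(r+b)]&=-\pi J_b,\qquad \mathcal J[\sin\pi(r-b)]=-\pi J_{-b},\\ \mathcal J[\cos\pi(S+r)]&=(-1)^n\pi\,\Gamma(\tfrac12-n\pm b)\,V_n(S),\\ \mathcal J[\cos\pi r]&=(-1)^n\pi\,\Gamma(\tfrac12+n\pm a)\,V_{-n}(S).\end{aligned}$$
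The second line is (3.4) with $k=n$. For the third, use (3.4) with $k=-n$ and with $a,b$ interchanged, and substitute $r\mapsto-S-r$. The indentation does not matter in that case, since $\cos\pi r$ cancels the poles at the half-integers.

The addition formulas for sine and cosine give
$$c_b(S)\sin\pi(r+b)+c_{-b}(S)\sin\pi(r-b)=\cos\pi(S+r)+\frac{\cos\pi a}{\cos\pi b}\cos\pi r .$$
Apply $\mathcal J$ to this identity, and add the expressions (6.8) for $b$ and $-b$. We get
$$H^*_{\chi_n}(S)=-4\pi p_n(b)\Gamma(S)\Big(\Gamma(\tfrac12-n\pm b)V_n(S)+\frac{\cos\pi a}{\cos\pi b}\,\Gamma(\tfrac12+n\pm a)V_{-n}(S)\Big).$$
This is (5.1), because
$$p_n(b)\Gamma(\tfrac12-n\pm b)=\Gamma(\tfrac12\pm b)=\frac\pi{\cos\pi b},\qquad \Gamma(\tfrac12+n\pm a)\cos\pi a=\pi p_n(a).\qquad∎$$

**6.3. An estimate for $H_\chi$.**

**LEMMA 6.3.** *The bound (5.2) holds for every $\chi\in\mathcal B$.*

*Proof.* By (6.6) we may assume $|\tau|\ge2t_1+2$. By Lemma 6.2, the functions $H^*_{\chi_0}$ and $H^*_{\chi_1}$ decay exponentially.

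We have $\chi_0=1$, while $\chi_1(t)=t^2+\frac1{16}$ vanishes at $\frac i4$ but not at $t_1+\frac i4$. After subtracting a linear combination of $\chi_0$ and $\chi_1$ with coefficients $O(\|\chi\|)$, we may therefore assume that $\chi$ vanishes at $\pm\frac i4$ and at $\pm(t_1+\frac i4)$.

These four points are the only poles of the gamma factors of (6.5) in $|\mathrm{Im}\,t|<\frac54$, and they are simple. So $h$ is holomorphic for $|\mathrm{Im}\,t|<\eta$. It satisfies (6.1) there with a constant $O(\|\chi\|)$, by Stirling's formula and, near the four points, the maximum principle. Hence Lemma 6.1 (ii) applies.

In (6.6), replace the segment $|v|\le|\tau|/2$ by the other three sides of the rectangle (6.4). On the left side of the rectangle, (6.3) shows that the integrand is
$$\ll\|\chi\|\,|\tau|^{-9/4}(1+|v|)^{-4}.$$
On the rest of the path $|v|\ge|\tau|/2$, and the integrand is $\ll\|\chi\|(1+|v|)^{-4}$. That part contributes $O(\|\chi\|\,|\tau|^{-3})$, and (5.2) follows. ∎

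## Important notations

| Notation | Section |
|---|---|
| $a$, $b$, $B_0$, $\kappa$, $L(S)$, $c_b$, $N_b$, $w$, $H_\chi$, $H^*_\chi$ | 1.2 |
| $C_\beta$, $f_j$, $\mathcal M$, $\mathcal R$ | 1.3 |
| $\chi_n$ | 1.5 |
| $K_k$, $L_k$, $U_{j,n}$, $p_n$ | 2.1 |
| $Z_g$ | 2.3 |
| $V_k$, $X_n$ | 3.3 |
| $\eta$, $\mathcal B$ and its norm | 3.4 |
| $G_h$, $\Psi_b$ | 6.1 |
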